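\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\z}{\mathbf z}
\newcommand{\I}{\mathbf I}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\BUC}{\mathrm{BUC}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\var}{\text{-var}}

\begin{document}
\title{Rough path stability of parabolic SPDEs at optimal regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Friz and Oberhauser proved rough path stability for degenerate semilinear
parabolic equations with affine noise, driven by a geometric $p$-rough path,
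when the noise coefficients have regularity $\gamma>p+2$. We prove it for
$\gamma>p$, for every $p\ge1$, and show that it fails at $\gamma=p$ whenever
$p>1$. For fully nonlinear equations of Isaacs type the exact threshold is
$\max\{p,3-2/p\}$. Above this second threshold the noise may also depend
nonlinearly on the solution.
\end{abstract}
\maketitle

\section{Introduction}

Let $z$ be a path in $\R^d$. We study the scalar equation
\begin{equation}\label{pde}
du+L(t,x,u,Du,D^2u)\,dt=\sum_{k=1}^d\big(\sigma_k(t,x)\cdot Du+h_k(t,x,u)\big)\,dz^k,
\qquad u(0,\cdot)=u_0,
\end{equation}
on $[0,T]\times\R^n$, for a possibly degenerate operator
\begin{equation}\label{L}
L(t,x,r,\xi,X)=\inf_\alpha\sup_\beta\Big\{-\Tr\big[aa^T(t,x;\alpha,\beta)X\big]
+b(t,x;\alpha,\beta)\cdot\xi+c(t,x,r;\alpha,\beta)\Big\}.
\end{equation}
We call $L$ \emph{semilinear} if $a$ does not depend on $(\alpha,\beta)$, and
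we call the noise \emph{affine} if $h=r\,\nu(t,x)+g(t,x)$.

Friz and Oberhauser \cite{FO} treat affine noise and operators with no
parameters $\alpha,\beta$. They show that the solution extends continuously
from $C^1$ paths to geometric $p$-rough paths if $\sigma\in\Lip^\gamma$ and
$\nu,g\in\Lip^{\gamma-1}$ with $\gamma>p+2$. For ordinary differential
equations, Lyons' theorem \cite{Ly} needs only $\gamma>p$. We determine the
exact range of $\gamma$ for \eqref{pde}. The assumptions in the following
statement are given in Section~\ref{s:back}.

\begin{theorem}\label{main}
Let $p\ge1$ and let Assumptions \ref{aL} and \ref{aN} hold. Suppose that either
\begin{enumerate}
\item[(a)] $L$ is semilinear, the noise is affine and $\gamma>p$; or
\item[(b)] $\gamma>\max\{p,\,3-2/p\}$.
\end{enumerate}
For each $u_0\in\BUC(\R^n)$ and each geometric $p$-rough path $\z$ there is a
unique $u^\z\in\BUC([0,T]\times\R^n)$ with the following property. Whenever
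$C^1$ paths $z^\varepsilon$ converge to $\z$ in $p$-variation rough path metric,
the viscosity solutions of \eqref{pde} driven by $z^\varepsilon$ converge to
$u^\z$ uniformly on $[0,T]\times\R^n$. The map
\[
C^{0,p\var}\big([0,T],G^{[p]}(\R^d)\big)\times\BUC(\R^n)\ni(\z,u_0)
\longmapsto u^\z\in\BUC([0,T]\times\R^n)
\]
is continuous for the supremum norm, and it is uniformly continuous in $\z$ on
bounded sets. Solutions with initial data $u_0,\hat u_0$ satisfy
\begin{equation}\label{contr}
|u^\z-\hat u^\z|_\infty\le C\,|u_0-\hat u_0|_\infty ,
\end{equation}
with $C$ uniform on bounded sets of $(\z,u_0,\hat u_0)$. If $h$ does not depend
on $u$, one can take $C=e^{C_0T}$ with $C_0$ from Assumption \ref{aL}.%
\footnote{In general $C$ has to depend on $\z$, as the equation $du=u\,dz$ shows.}
\end{theorem}

The thresholds in (a) and (b) differ exactly when $1<p<2$. Both are optimal,
and both endpoints are excluded.

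\begin{theorem}\label{sharp}
Let $n=1$ and $u_0=0$. In each of the following cases there are $g$ and smooth
paths $z^k\to0$ in $p$-variation rough path metric such that the solutions
$u^k(T,\cdot)$ are not locally bounded as $k\to\infty$.
\begin{enumerate}
\item[(a)] $p>1$, $\gamma=p$, $g\in\Lip^{\gamma-1}(\R)$, and
$du=-u_x\,dz^1+g(x)\,dz^2$.
\item[(b)] $1<p<2$, $\gamma=3-2/p$, $g\in\Lip^{\gamma-1}(\R)$, and
$du=(u_{xx}+\eta|u_{xx}|)\,dt+g(x)\,dz$ for a small $\eta>0$.
\end{enumerate}
\end{theorem}

\subsection{Robustification}
The method of \cite{FO}, like that of \cite{CFO,DF}, removes the noise by a flow
of diffeomorphisms. Second derivatives of the flow appear in the new equation,
which accounts for the condition $\gamma>p+2$.

For level-two rough paths this loss has since been avoided in several settings.
Friz, Hocquet and L\^e \cite{FHL} solve rough SDEs with H\"older exponent
$1/p\in(1/3,1/2]$ under $\gamma>p$. Friz, L\^e and Zhang \cite{FLZ} deduce
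stability of Bellman equations with transport noise, and linear equations are
studied in \cite{BFS}. Friz, Song, Zhang and Zhang \cite{FSZZ} solve backward
SDEs with a nonlinear rough term under $\gamma>p$, for $2<p<3$. These are the
works closest to ours, and in that range of $p$ the exponent $\gamma>p$ is theirs.

For $p\ge3$ there are results on first order equations \cite{BDFT,NV}, but we
know of no improvement on $p+2$ for the class in \cite{FO}. For $p<2$, backward
equations are treated in \cite{DZ}, and \cite{BCLL} obtains weak well-posedness
of Young SDEs from uniform ellipticity. We have not found either of the two
thresholds in this literature for $1<p<2$.

\subsection{Structure and outline}
We prove estimates for $C^1$ drivers which involve only their rough path norm.
The solution of \eqref{pde} is the value of a stochastic game
(Section~\ref{s:back}), so the task is to control integrals $\int f(X)\,dz$
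along controlled semimartingales. This is done in Section~\ref{s:int}.

For $p\ge2$ we lift a semimartingale and $z$ jointly, to arbitrary order. At
level two this goes back to Diehl, Oberhauser and Riedel \cite{DOR}; see also
\cite{DFS}. For $p<2$, Young's inequality gives the threshold $3-2/p$. To get
down to $p$ we show that the law of a diffusion with Lipschitz coefficients is
more regular in time than its paths, even if it is degenerate. Here we freeze
coefficients as in \cite{FP,DR}, and use the martingale decomposition behind
L\^e's stochastic sewing lemma \cite{Le}.

Theorem~\ref{main} is proved in Section~\ref{s:rpde}. Exponential moments come
from a John--Nirenberg argument, as in \cite{Le2,BFS}, and combining this with
linearization of a backward equation is an idea used in \cite{FSZZ}.
Theorem~\ref{sharp} is proved in Section~\ref{s:sharp}, and
Section~\ref{s:app} records consequences for SPDEs.

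\section{Background on viscosity theory and rough paths}\label{s:back}

We use $\Lip^\gamma$ in Stein's sense: if $\gamma=j+\vartheta$ with
$0<\vartheta\le1$, the derivatives up to order $j$ are bounded and the last is
$\vartheta$-H\"older. Such functions of $t\in[0,T]$ are extended to $t\in\R$.
The space $\BUC$ consists of bounded, uniformly continuous functions.

\begin{assumption}\label{aL}
The parameters $\alpha,\beta$ range over compact metric spaces. The functions
$a,b$ are bounded, continuous, and Lipschitz in $x$ uniformly in the other
variables. The function $c$ is bounded and uniformly continuous for bounded
$r$.\footnote{Uniform continuity is also used in the comparison theorem of
\cite{FO}. Without it solutions need not lie in $\BUC$: consider
$\partial_tu+\sin|x|^2=0$.}
For some $C_0\ge0$,
\[
c(t,x,r;\alpha,\beta)-c(t,x,s;\alpha,\beta)\ge-C_0(r-s)\qquad\text{for } r\ge s.
\]
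\end{assumption}

\begin{assumption}\label{aN}
We have $\sigma\in\Lip^\gamma([0,T]\times\R^n)$. Either $h=r\nu+g$ with
$\nu,g\in\Lip^{\gamma-1}([0,T]\times\R^n)$ (affine noise), or
$h\in\Lip^\gamma([0,T]\times\R^n\times\R)$ (nonlinear noise).
\end{assumption}

For $z\in C^1$, equation \eqref{pde} satisfies comparison and has a unique
viscosity solution in $\BUC$; see \cite{CIL} and the appendix of \cite{FO}. For
fixed $z$, comparison also shows that the solution is stable in supremum norm
when $u_0,\nu,g$ are approximated uniformly and $c$ is approximated uniformly
for bounded $r$, with the same $C_0$.

Replace $t$ by $T-t$ in $u$ and in the coefficients, and replace $z$ by
$z_T-z_{T-\cdot}$. This preserves rough path norms and distances. Given
$(t_0,x)$, a Brownian motion $W$ and progressive controls $\alpha,\beta$, which
we omit from the notation, consider
\begin{equation}\label{fbsde}
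\begin{aligned}
dX&=-b(t,X)\,dt+\sqrt2\,a(t,X)\,dW+\sigma(t,X)\,dz,& X_{t_0}&=x,\\
dY&=c(t,X,Y)\,dt-h(t,X,Y)\,dz+Z\,dW,& Y_T&=u_0(X_T).
\end{aligned}
\end{equation}
Suppose in addition that $u_0,c,h$ are Lipschitz in $(x,r)$. Buckdahn and Li
\cite{BL} prove that the time-reversed viscosity solution at $(t_0,x)$ equals
$\operatorname{ess\,inf}\operatorname{ess\,sup}Y_{t_0}$. The supremum is over
controls $\alpha$, and the infimum is over nonanticipating strategies
$\alpha\mapsto\beta$. For two drivers or two initial data we therefore have
\begin{equation}\label{game}
|u-\tilde u|_\infty\le\sup_{t_0,x,\alpha,\beta}\|Y_{t_0}-\tilde Y_{t_0}\|_{L^\infty},
\end{equation}
where the same controls are used for $Y$ and $\tilde Y$.

Our rough path notation is that of \cite{FV}. Thus $z_{s,t}=z_t-z_s$, the
step-$[p]$ signature of $z$ is $\z$, and $\|\cdot\|$ is the
Carnot--Carath\'eodory norm. We write $\|\cdot\|_{p\var}$ for the homogeneous
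norm and $\rho_{p\var}$ for the inhomogeneous distance. We need the following
facts \cite[Chapters 8 and 10]{FV} about geometric $q$-rough paths $\mathbf x$,
for $1\le q<\gamma$.
\begin{enumerate}
\item[(R1)] For $V\in\Lip^\gamma$, the equation $dy=V(y)\,d\mathbf x$ has a
unique full solution, with $\|\mathbf y\|_{q\var}\le C(1+\|\mathbf x\|_{q\var})^q$.
\item[(R2)] For $f\in\Lip^{\gamma-1}$, the rough integral satisfies
$\|\int f(x)\,d\mathbf x\|_{q\var}\le C|f|_{\Lip^{\gamma-1}}(1+\|\mathbf x\|_{q\var})^q$.
This map and the one in (R1) are uniformly continuous in $\mathbf x$ on bounded
sets, uniformly in the starting point and for bounded norms of $f$ and $V$.
\item[(R3)] For matrix-valued $x$, the solution of $dJ=(d\mathbf x)J$,
$J_0=\mathrm{Id}$, satisfies
$|J|_\infty+|J^{-1}|_\infty+|J^{-1}|_{q\var}\le C\exp(C\|\mathbf x\|_{q\var}^q)$.
\item[(R4)] If $q'<q$, then on sets bounded in $q'$-variation,
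$\sup_t|\mathbf x_{0,t}-\tilde{\mathbf x}_{0,t}|\to0$ implies
$\rho_{q\var}(\mathbf x,\tilde{\mathbf x})\to0$.
\end{enumerate}
We also use Young's inequality: if $\mu+\mu'>1$, then
$|\int_s^ty_{s,r}\,d\eta_r|\le C[y]_\mu[\eta]_{\mu'}|t-s|^{\mu+\mu'}$. Here
$[\cdot]_\mu$ is the H\"older seminorm, and $y$ may take values in a Banach space.

\section{Integration along semimartingales}\label{s:int}

\subsection{Systems and clocks}
Fix $K\ge1$. In this section, constants depend only on $K$, the exponents and
the dimensions. Limits are taken along arbitrary sequences of data (including
the probability space) with the same $K$, so that all convergence statements are
uniform. We write $\E_s$ for conditional expectation given $\mathcal F_s$, and
$\langle N\rangle$ for the trace of the bracket of $N$.

\begin{definition}
A \emph{system} is a continuous adapted process in a Euclidean space with
\[
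X_t=X_0+M_t+\int_0^tV(X)\,dz,\qquad M=A+N,\qquad 0\le t\le T\le K.
\]
Here $A$ is continuous and of finite variation, $N$ is a continuous local
martingale, and $|V|_{\Lip^\gamma}\le K$. The path $z$ is adapted and Lipschitz,
with a deterministic Lipschitz constant that will not enter the estimates. We
require one of the following:
\begin{enumerate}
\item[(I)] $2\le p<\gamma$;
\item[(II)] $p<2$ and $3-2/p<\gamma<2$;
\item[(III)] $p<\gamma<2$, $z$ is deterministic, $|dA|\le K\,dt$, and
$dN=a(t,X)\,dW$ for a deterministic measurable $a$ which is bounded by $K$ and
$K$-Lipschitz in $x$.
\end{enumerate}
The system is \emph{normalized} if $|dA|\le K\,dt$,
$d\langle N\rangle\le K\,dt$ and $\|\z_{s,t}\|\le K|t-s|^{1/p}$.
\end{definition}

Fix $q\in(p,\gamma)$ with $[q]=[p]$. For a possibly vector-valued
$f\in\Lip^{\gamma-1}$, put $I=\int f(X)\,dz$ and let $\I$ be its step-$[p]$
signature.

Restricting a system to $[s,T]$ and conditioning on an event of $\mathcal F_s$
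gives a system again. Hence all estimates have conditional versions. A system
can be normalized by running it in the clock
\begin{equation}\label{clock}
\tau_t=t+\|\z\|^p_{p\var;[0,t]}+|A|_{1\var;[0,t]}+\langle N\rangle_t
\end{equation}
and freezing it after $\tau_T$. The result is normalized on each bounded
interval of the new time, and iterated integrals and $q$-variation norms are
unchanged. In case (III) we omit the last two terms of \eqref{clock}. The clock
is then deterministic and bi-Lipschitz, so the form of (III) is preserved.

\subsection{The joint lift}

\begin{lemma}\label{lift}
Consider a normalized system in case \textup{(I)}, and let $\mathbf Z$ be the
step-$[p]$ Stratonovich signature of $(M,z)$. For every $q'>p$, all moments of
$\|\mathbf Z\|_{q'\var}$ are bounded by constants. If $(\tilde M,\tilde z)$ is a
second such pair and
\[
\rho_{p\var}(\z,\tilde\z)+|A-\tilde A|_{1\var}+\langle N-\tilde N\rangle_T\to0
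\]
in probability, then $\rho_{q\var}(\mathbf Z,\tilde{\mathbf Z})\to0$ in probability.
\end{lemma}

\begin{proof}
Fix $s$ and work in the truncated tensor algebra over the state space of
$(M,z)$. Define
\[
P_t=\int_s^t\z_{s,r}\otimes dM_r\otimes\z_{s,r}^{-1},\qquad
d\Gamma=\Gamma\otimes\circ\,dP,\quad\Gamma_s=1.
\]
By the product rule, $\Gamma_t\otimes\z_{s,t}$ solves the equation defining the
signature. Hence $\mathbf Z_{s,t}=\Gamma_t\otimes\z_{s,t}$.

The level $j\ge1$ component $P^j$ is the integral against $M$ of an adapted
linear map of norm at most $C|r-s|^{(j-1)/p}$. In It\^o form,
\begin{equation}\label{Gamma}
\Gamma^k_t=\sum_{j\ge1}\int_s^t\Gamma^{k-j}\otimes dP^j
+\frac12\sum_{i,j\ge1}\int_s^t\Gamma^{k-i-j}\otimes d\langle P^i,P^j\rangle .
\end{equation}
Put $\delta=t-s$. Induction on $k$ and the Burkholder--Davis--Gundy (BDG)
inequality give, for all $m<\infty$,
\[
\Big\|\sup_{[s,t]}|\Gamma^k|\Big\|_{L^m}
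\le C\big(\delta^{(k-1)/p+1/2}+\delta^{(k-2)/p+1}\big)\le C\delta^{k/p}.
\]
The last step uses $p\ge2$. So the $L^m$ norm of $\|\mathbf Z_{s,t}\|$ is at
most $C|t-s|^{1/p}$, and Kolmogorov's criterion proves the first claim.

For the second claim take $s=0$. The total variation of the drift of
$P-\tilde P$ and its bracket are bounded and tend to zero in probability, hence
in every $L^m$. By the Kunita--Watanabe inequality, the same holds for the total
variation of $\langle P^i,P^j\rangle-\langle\tilde P^i,\tilde P^j\rangle$.
Subtract the two versions of \eqref{Gamma} and use induction, BDG and H\"older's
inequality. This gives $\sup_t|\Gamma_t-\tilde\Gamma_t|\to0$ in every $L^m$.
Now apply (R4) with $p<q'<q$.
\end{proof}

In this situation $X$ is the solution of the rough differential equation
$dX=dM+V(X)\,dz$ driven by $\mathbf Z$, and $\I$ is the corresponding rough
integral. Indeed, this is classical for the dyadic piecewise linear
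approximations of $(M,z)$, whose signatures converge to $\mathbf Z$ in
$q$-variation in probability \cite[Chapter 14]{FV}. The approximations of $M$
converge uniformly and those of $z$ converge in $W^{1,1}$, so Gronwall's lemma
identifies the limits with $X$ and $\I$.

\subsection{The Young regime}

\begin{lemma}\label{young}
Consider a normalized system in case \textup{(II)} or \textup{(III)}. Let $\eta$
be an adapted Lipschitz path, deterministic in case \textup{(III)}, with
$[\eta]_{1/p}\le\kappa$. Then for all $m<\infty$,
\[
\Big\|\int_s^tf(X)\,d\eta\Big\|_{L^m}\le C_m\,\kappa\,|f|_{\Lip^{\gamma-1}}|t-s|^{1/p}.
\]
\end{lemma}

\begin{proof}
Put $\theta=\gamma-1\in(0,1)$ and assume $\kappa=|f|_{\Lip^\theta}=1$.

In case (II), choose $\mu<1/2$ with $\theta\mu+1/p>1$. On an interval of length
$\delta$, Young's inequality gives
$[X]_\mu\le[M]_\mu+C+C\delta^{1/p}[X]_\mu$. Taking $\delta$ small, we obtain
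$[X]_\mu\le C(1+[M]_\mu)$ on $[0,T]$, and $[M]_\mu$ has all moments. Young's
inequality for $f(X)$ and $\eta$ finishes this case. We turn to case (III).

\textbf{Step 1: freezing.}
Since $z$ is deterministic and $1/2+1/p>1$, the argument just given can be run
in the Banach space $L^2$ with $\mu=1/2$. It yields
\[
\|X_{u,r}\|_{L^2}\le C|r-u|^{1/2},\qquad
\Big\|\int_u^r\big(V(X)-V(X_u)\big)dz\Big\|_{L^2}\le C|r-u|^{1/2+1/p}.
\]
Put $y_r=X_u+V(X_u)z_{u,r}$. As $a$ is Lipschitz and the drift is bounded,
\begin{equation}\label{freeze}
\Big\|X_r-y_r-\int_u^ra(v,X_u)\,dW_v\Big\|_{L^2}\le C|r-u|.
\end{equation}

\textbf{Step 2: variation of the mean.}
Let $\varphi(r)=\E f(X_r)$. Divide $[s,t]$ by points $r_i$ into $2^k$ intervals
of length $\delta=2^{-k}(t-s)$. Group them into blocks of
$\ell=2^{\lceil k(1-1/p)\rceil}$ consecutive intervals. There are at most
$2^{k/p}$ blocks, each of length $H=\ell\delta\le C2^{-k/p}$.

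On the block starting at $u$, set
\[
Q_r=H^2\,\mathrm{Id}+\int_u^raa^T(v,X_u)\,dv .
\]
For a positive definite matrix $Q$, let $P_Qf(y)$ be the mean of
$f(y+Q^{1/2}\xi)$ over a standard Gaussian vector $\xi$. Given $\mathcal F_u$,
the stochastic integral in \eqref{freeze} is Gaussian. Adding an independent
Gaussian vector of covariance $H^2\,\mathrm{Id}$ therefore gives
\begin{equation}\label{gauss}
|\varphi(r)-\E P_{Q_r}f(y_r)|\le CH^\theta\qquad(u\le r\le u+H).
\end{equation}

Let $B=Q_r^{-1/2}\dot Q_rQ_r^{-1/2}$, which is positive semidefinite.
Differentiating the Gaussian density, we find for a.e.\ $r$
\[
\partial_rP_{Q_r}f(y)=\tfrac12\E^\xi\Big[\big(f(y+Q_r^{1/2}\xi)-f(y)\big)
\big(\xi^TB\xi-\Tr B\big)\Big].
\]
Since $\Tr Q_r\le CH$, this is bounded, uniformly in $y$, by
\[
CH^{\theta/2}\Tr B=CH^{\theta/2}\,\partial_r\log\det Q_r .
\]
The eigenvalues of $Q_r$ lie between $H^2$ and $CH$. Summing over the block,
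\[
\sum_i|P_{Q_{r_{i+1}}}f-P_{Q_{r_i}}f|_\infty
\le CH^{\theta/2}\log(C/H)\le CH^{\theta/4}.
\]
Moreover $[P_Qf]_\theta\le1$ and $|y_{r_{i+1}}-y_{r_i}|\le C\delta^{1/p}$. We
combine these facts with \eqref{gauss} and sum over all blocks:
\begin{equation}\label{variation}
\sum_i|\varphi(r_{i+1})-\varphi(r_i)|
\le C2^k\big(H^\theta+\delta^{\theta/p}\big)+C2^{k/p}H^{\theta/4}
\le C2^{k/p}2^{-k\epsilon},
\end{equation}
where $\epsilon=\min\{\gamma/p-1,\ \theta/(4p)\}>0$.

\textbf{Step 3: the mean of the integral.}
Write $U_{s,t}=\int_s^tf(X)\,d\eta$, so that $\E U_{s,t}=\int_s^t\varphi\,d\eta$.
The left-point Riemann sums of this integral at levels $k-1$ and $k$ differ by
at most $\delta^{1/p}$ times the sum in \eqref{variation}. This is at most
$C|t-s|^{1/p}2^{-k\epsilon}$. The sum at level $0$ is at most $|t-s|^{1/p}$.
Summing in $k$, and passing to the conditional version, we get
\begin{equation}\label{mean}
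|\E_sU_{s,t}|\le C|t-s|^{1/p}\qquad\text{a.s., for all }s<t.
\end{equation}

\textbf{Step 4: fluctuations.}
Let $U^k=\sum_i\E_{r_i}U_{r_i,r_{i+1}}$, the sum being over the partition of
level $k$. Then $U_{s,t}-U^k$ is a sum of $2^k$ martingale differences of size
$O(2^{-k})$, because $\eta$ is Lipschitz. So $U^k\to U_{s,t}$ in every $L^m$.

Next, $U^{k+1}-U^k=\sum_i(\E_{w_i}-\E_{r_i})U_{w_i,r_{i+1}}$, where $w_i$ is the
midpoint of $[r_i,r_{i+1}]$. By \eqref{mean} these are $2^k$ martingale
differences bounded by $C\delta^{1/p}$. BDG gives
\[
\|U^{k+1}-U^k\|_{L^m}\le C_m2^{k(1/2-1/p)}|t-s|^{1/p}.
\]
This is summable since $p<2$, and $U^0$ is bounded by \eqref{mean}.
\end{proof}

\subsection{The full estimates}

\begin{proposition}\label{bounds}
Let $|f|_{\Lip^{\gamma-1}}\le K$.
\begin{enumerate}
\item[(a)] For a normalized system, all moments of $\|\I\|_{q\var}$ are bounded
by constants.
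\item[(b)] For a system with deterministic $z$, $\|\z\|_{p\var}\le K$ and
$|A|_{1\var}\le K$,
\[
\E_s|I_{s,t}|\le C\,\|\z\|_{p\var;[s,t]}\big(1+\E_s\langle N\rangle_{s,t}\big).
\]
\item[(c)] If in \textup{(b)} also $\E_s\langle N\rangle_{s,T}\le K$ for all
$s$, then $\E_s\exp(\lambda\sup_{t\ge s}|I_{s,t}|)\le C_\lambda$ for all
$\lambda>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) In case (I), apply (R1) to the pair $(X,z)$, then (R2) and
Lemma~\ref{lift}. In the other cases use Lemma~\ref{young} and Kolmogorov's
criterion.

(b) Let $\omega=\|\z\|_{p\var;[s,t]}$, which we may assume positive. On $[s,t]$
replace $z$ by $z/\omega$ and $V$ by $\omega V$. This leaves $X$ unchanged and
divides $I$ by $\omega$. Run the new system in the clock \eqref{clock} started
at $s$. Its final value $\tau$ is at most $C+\langle N\rangle_{s,t}$.

The interval $[j,j+1]$ of the new time contributes to the integral only on the
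event $\{\tau>j\}$, which is known at new time $j$. By the conditional version
of (a),
\[
\E_s|I_{s,t}|\le C\omega\sum_{j\ge0}\mathbb P(\tau>j\mid\mathcal F_s)
\le C\omega(1+\E_s\tau).
\]

(c) Let $\epsilon=e^{-\lambda}/4$. By (b), we can split $[s,T]$ into at most
$C_\lambda$ intervals $[u,v]$ such that $\E_r|I_{r,v}|\le\epsilon$ for
$r\in[u,v]$. As $I$ is Lipschitz, discretization extends this bound to stopping
times. Hence $\E_\tau|I_{\tau,\tau'}|\le2\epsilon$ for stopping times
$u\le\tau\le\tau'\le v$.

Consider the successive times at which $I$ moves by distance one. Each occurs by
time $v$ with conditional probability at most $2\epsilon$. So
$\mathbb P(\sup_{[u,v]}|I_{u,\cdot}|\ge j\mid\mathcal F_u)\le(2\epsilon)^j$, and
$\E_u\exp(\lambda\sup_{[u,v]}|I_{u,\cdot}|)\le2e^\lambda$. Multiply these bounds
by successive conditioning.
\end{proof}

\begin{proposition}\label{stab}
Let $X,\tilde X$ be two systems on one filtered space, with the same $V$, the
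same initial value and, in case \textup{(III)}, the same $W$. Let $z,\tilde z$
be deterministic with $p$-variation rough path norm at most $K$. Assume
$|dA|+|d\tilde A|\le K\,dt$, $\E[\langle N\rangle_T+\langle\tilde N\rangle_T]\le K$,
$|f|_{\Lip^{\gamma-1}}\le K$, and
\begin{equation}\label{lip}
|d(A-\tilde A)|\le K|X-\tilde X|\,dt,\qquad
d\langle N-\tilde N\rangle\le K|X-\tilde X|^2dt.
\end{equation}
If $\rho_{p\var}(\z,\tilde\z)\to0$, then
$|X-\tilde X|_\infty+\rho_{q\var}(\I,\tilde\I)\to0$ in probability.
\end{proposition}

\begin{proof}
Run both systems in the sum of their clocks and stop at new time $S$. This
preserves \eqref{lip} and does not increase $\rho_{p\var}(\z,\tilde\z)$. It
discards something only on an event of probability at most $C/S$. So we may
assume that both systems are normalized.

Write $V(x)-V(y)=F(x,y)(x-y)$, where
$F(x,y)=\int_0^1DV(y+\lambda(x-y))\,d\lambda$ belongs to $\Lip^{\gamma-1}$.

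\textbf{Step 1.} We claim that
\begin{equation}\label{duhamel}
X_t-\tilde X_t=J_t\int_0^tJ_r^{-1}\,d(M-\tilde M)_r+e_t ,
\end{equation}
where $J,e$ are continuous and adapted, $|J|_\infty+|J^{-1}|_\infty$ is tight,
and $|e|_\infty\to0$ in probability.

In case (I), solve $\hat X=X_0+\tilde M+\int V(\hat X)\,dz$ and put
$e=\hat X-\tilde X$. Lemma~\ref{lift}, applied to $(\tilde M,z)$ and
$(\tilde M,\tilde z)$, and the continuity in (R1) give $|e|_\infty\to0$. Let
$dJ=(F(X,\hat X)\,dz)J$ with $J_0=\mathrm{Id}$. Variation of constants for
$X-\hat X$ gives \eqref{duhamel}. The pair $(X,\hat X)$ is a normalized system,
so tightness follows from Proposition~\ref{bounds}(a) and (R3).

In cases (II) and (III), the pair $(X,\tilde X)$ is a normalized system driven
by $(z,\tilde z)$. Let $dJ=(F(X,\tilde X)\,dz)J$ with $J_0=\mathrm{Id}$. Then
\eqref{duhamel} holds with
\[
e=J\int J^{-1}dU,\qquad U=\int V(\tilde X)\,d(z-\tilde z).
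\]
As before, $|J|_\infty$, $|J^{-1}|_\infty$ and $|J^{-1}|_{q\var}$ are tight.
Choose $p<p'<q<\gamma'<\gamma$ so that $(p',\gamma')$ belongs to the same case
as $(p,\gamma)$. By interpolation, $[z-\tilde z]_{1/p'}\to0$. Lemma~\ref{young}
with exponents $(p',\gamma')$ and Kolmogorov's criterion give $|U|_{q\var}\to0$
in probability. Since $q<2$, Young's inequality in $q$-variation proves the claim.

\textbf{Step 2.} Let $\tau$ be the first time at which $|J|+|J^{-1}|\ge\Lambda$
or $|e|\ge\epsilon$. Put $\Phi(t)=\E\sup_{r\le t\wedge\tau}|X_r-\tilde X_r|^2$.
By \eqref{duhamel}, \eqref{lip} and Doob's inequality,
\[
\Phi(t)\le2\epsilon^2+C\Lambda^4\int_0^t\Phi(r)\,dr .
\]
Hence $\Phi(T)\le C_\Lambda\epsilon^2$. For every $\epsilon>0$, the upper limit
of $\mathbb P(\tau<T)$ is bounded by a quantity which does not depend on
$\epsilon$ and vanishes as $\Lambda\to\infty$. Letting first $\epsilon\to0$ and
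then $\Lambda\to\infty$ shows that $|X-\tilde X|_\infty\to0$ in probability.

\textbf{Step 3.} In case (I), Step 2 and \eqref{lip} allow us to apply
Lemma~\ref{lift} to $(M,z)$ and $(\tilde M,\tilde z)$. The continuity in (R1)
and (R2) then gives $\rho_{q\var}(\I,\tilde\I)\to0$.

In the other cases write
\[
I-\tilde I=\int\big(f(X)-f(\tilde X)\big)dz+\int f(\tilde X)\,d(z-\tilde z).
\]
The second term is treated like $U$. For the first, let $f_\epsilon(x,y)$ be
$f(x)-f(y)$ truncated componentwise to $[-\epsilon,\epsilon]$. By Step 2, the
integrand equals $f_\epsilon(X,\tilde X)$ with probability tending to one. By
interpolation, $|f_\epsilon|_{\Lip^{\gamma'-1}}\to0$ as $\epsilon\to0$,
uniformly in $f$. Lemma~\ref{young} for the system $(X,\tilde X)$ completes the
proof.
\end{proof}

\section{Backward equations and rough PDEs}\label{s:rpde}

We now prove Theorem~\ref{main}. Let $z,\tilde z\in C^1$ have $p$-variation
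rough path norm at most $K$. In this section constants may depend on $K$, on
$|u_0|_\infty$ and on the bounds in Assumptions \ref{aL} and \ref{aN}. They do
not depend on $t_0,x$ or the controls.

\subsection{Reductions}
We mollify $u_0,\nu,g$, and we truncate $c$ at a large value of $|r|$ and
mollify it in $(x,r)$. These operations preserve $C_0$ and the norms of the
noise coefficients. They also preserve the bounds and moduli of continuity of
$u_0$ and, for bounded $r$, of $c$. Our estimates use nothing else. By stability
for fixed $z$, we may therefore assume that \eqref{game} holds. The term
$r\nu(t,x)$ causes no difficulty in \cite{BL}: for fixed $z$ both $u$ and $Y$
are bounded a priori, so $r$ can be truncated there too.

Adjoin time to $X$ as an extra coordinate, so that $\sigma$ and $h$ are
autonomous. If $p<2$, decrease $\gamma$ so that $\gamma<2$. Then $X$ is a
system. It is in case (I) if $p\ge2$. If $p<2$, it is in case (III) under
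hypothesis (a) and in case (II) under hypothesis (b). Its clock \eqref{clock} is
bounded, so all parts of Proposition~\ref{bounds} apply to it. Nonlinear noise
occurs only in cases (I) and (II), and there $(X,Y)$ is a system with
$V=(\sigma,-h)$.

We shall use the following consequence of Tanaka's formula. Let $D$ be a bounded
continuous semimartingale with drift $\kappa\,dt$. If
$\operatorname{sgn}(D)\kappa\ge-C_0|D|-\ell$ with $\ell\ge0$, then
\begin{equation}\label{tanaka}
|D_t|\le e^{C_0T}\,\E_t\Big[|D_T|+\int_t^T\ell_r\,dr\Big].
\end{equation}

For affine noise put
\[
R_t=\int_{t_0}^t\nu(X)\,dz,\qquad G_t=\int_{t_0}^te^{R}g(X)\,dz .
\]
Then $e^RY+G$ has drift $e^Rc(t,X,Y)\,dt$. Let $I=\int(\nu,g)(X)\,dz$. The
process $G$ is the integral along $I$ of the one-form $e^{i_1}di_2$. Cutting off
the exponential and using (R2),
\begin{equation}\label{G}
|G|_\infty\le Ce^{|R|_\infty}\big(1+\|\I\|_{q\var}\big)^q .
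\end{equation}
By Proposition~\ref{bounds}(a) and (c), $e^{|R|_\infty}$ and $|G|_\infty$ have
all moments bounded. The same holds conditionally when the integrals are started
at any later time.

\subsection{A priori bounds}

\begin{lemma}\label{apriori}
We have $|Y|\le C$. For nonlinear noise we also have
$\E_t\int_t^T|Z|^2dr\le C$ for all $t$.
\end{lemma}

\begin{proof}
\textbf{Affine noise.} The process $Y^0_t=\E_t\int_t^Te^{R_r-R_t}g(X_r)\,dz_r$
is bounded by $C$, and $e^RY^0+G$ is a martingale. So $D=e^R(Y-Y^0)$ has drift
$e^Rc(t,X,Y)\,dt$. By Assumption~\ref{aL}, \eqref{tanaka} applies with
$\ell=e^R|c(t,X,Y^0)|\le Ce^R$. Dividing by $e^{R_t}$, we get
$|Y_t-Y^0_t|\le C\,\E_t\sup_{r\ge t}e^{R_r-R_t}\le C$.

\textbf{Nonlinear noise.} Suppose that $Y_t\le k$ for a constant $k\ge1$. Let
$s<t$ satisfy
\begin{equation}\label{small}
\|\z\|_{p\var;[s,t]}\le\delta,\qquad k(t-s)\le\delta .
\end{equation}
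We show that $Y\le k+1$ on $[s,t]$ if $\delta\le1$ is small, independently of $k$.

Let $c_1=\sup|c(\cdot,\cdot,0)|+C_0(k+1)$, and solve on $[s,t]$
\[
d\bar Y=-c_1\,dr-h(X,\bar Y)\,dz+\bar Z\,dW,\qquad\bar Y_t=k.
\]
Since $c_1(t-s)\le C\delta$, Proposition~\ref{bounds}(b) applies to
$(X,\bar Y)$ with constants independent of $k$. Put
\[
\mathcal D(r)=\sup_{v\in[r,t]}\|\bar Y_v-k\|_{L^\infty},\qquad
\mathcal B(r)=\sup_{v\in[r,t]}\Big\|\E_v\int_v^t|\bar Z|^2\Big\|_{L^\infty}.
\]
Both are finite because $h$ and $\dot z$ are bounded. Taking conditional
expectations in the equation gives $\mathcal D(r)\le C\delta(1+\mathcal B(r))$.

Suppose that $\mathcal D(r)\le2$. Apply It\^o's formula to $(\bar Y-k)^2$, and
Proposition~\ref{bounds}(b) to $(y-k)h(x,y)$ cut off smoothly outside
$|y-k|\le2$. For $v\in[r,t]$ this gives
\[
\E_v\int_v^t|\bar Z|^2\le2\,\E_v\int_v^t(\bar Y-k)\big(c_1\,dr'+h(X,\bar Y)\,dz\big)
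\le C\delta(1+\mathcal B(r)).
\]
For small $\delta$ we conclude that $\mathcal B(r)\le1$, and then that
$\mathcal D(r)\le1$.

The equation also gives
$\mathcal D(r)\le\mathcal D(r')+(c_1+|h|_\infty|\dot z|_\infty)(r'-r)$ for
$r<r'$. Starting from $\mathcal D(t)=0$ and moving backwards in short steps, we
obtain $\mathcal D(s)\le1$. Thus $0\le\bar Y\le k+1$, and so
$-c(r,X,\bar Y)\le c_1$. The comparison theorem for backward SDEs yields
$Y\le\bar Y\le k+1$ on $[s,t]$.

Start at $t=T$ with $k=1+|u_0|_\infty$ and iterate, each time with the longest
interval allowed by \eqref{small}. The first constraint is attained at most
$(K/\delta)^p$ times. The other steps, except the last, have length $\delta/k$,
and $k$ increases by one at each step. As the harmonic series diverges, we reach
$t_0$ in a bounded number of steps. So $Y\le C$, and by symmetry $|Y|\le C$.

Now $c(t,X,Y)$ is bounded. Let $\|\z\|_{p\var;[s,t]}\le\delta$, and define
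$\mathcal B$ with $Z$ in place of $\bar Z$. It\^o's formula for $Y^2$ and
Proposition~\ref{bounds}(b) give
$\mathcal B(s)\le C+C\delta(1+\mathcal B(s))$. Take $\delta$ small and sum over
a bounded number of such intervals.
\end{proof}

From now on we truncate $c$ in $r$ at the bound of Lemma~\ref{apriori}. This
does not change $Y$ or $C_0$, and it makes $c$ bounded and uniformly continuous.

\subsection{Proof of Theorem \ref{main}}
Let $(\tilde X,\tilde Y,\tilde Z)$ solve \eqref{fbsde} with driver $\tilde z$
and the same controls, and let $\rho_{p\var}(\z,\tilde\z)\to0$. We work
conditionally on an arbitrary event of $\mathcal F_{t_0}$ of positive
probability. If $\E|Y_{t_0}-\tilde Y_{t_0}|\to0$ along every such sequence of
data, then the right side of \eqref{game} tends to zero.

Since $a,b$ are Lipschitz, Proposition~\ref{stab} gives
$|X-\tilde X|_\infty\to0$ in probability. We construct processes
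$R,\tilde R,\hat Y$, with $R_{t_0}=0$ and $\hat Y_{t_0}=\tilde Y_{t_0}$, such that
\begin{enumerate}
\item[(i)] $D=e^R(Y-\hat Y)$ has drift
$\big(e^Rc(t,X,Y)-e^{\tilde R}c(t,\tilde X,\tilde Y)\big)dt$;
\item[(ii)] $|R-\tilde R|_\infty+|\hat Y-\tilde Y|_\infty\to0$ in probability;
\item[(iii)] $e^{|R|_\infty}$, $e^{|\tilde R|_\infty}$ and $|\hat Y|_\infty$
have all moments bounded.
\end{enumerate}

\textbf{Affine noise.} Take $R,G$ and $\tilde R,\tilde G$ as above, and put
$\hat Y=e^{-R}(e^{\tilde R}\tilde Y+\tilde G-G)$. Then
$D=(e^RY+G)-(e^{\tilde R}\tilde Y+\tilde G)$, which gives (i). Property (iii)
follows from \eqref{G} and Lemma~\ref{apriori}. Proposition~\ref{stab} with
$f=(\nu,g)$ gives $\rho_{q\var}(\I,\tilde\I)\to0$, and in particular
$|R-\tilde R|_\infty\to0$. The continuity in (R2) gives
$|G-\tilde G|_\infty\to0$. This proves (ii).

\textbf{Nonlinear noise.} Define $\hat Y$ by the \emph{forward} equation
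\[
d\hat Y=c(t,\tilde X,\tilde Y)\,dt+\tilde Z\,dW-h(X,\hat Y)\,dz,
\qquad\hat Y_{t_0}=\tilde Y_{t_0}.
\]
The systems $(X,\hat Y)$ and $(\tilde X,\tilde Y)$ have the same semimartingale
input in their last coordinate. By Lemma~\ref{apriori} they satisfy the
hypotheses of Proposition~\ref{stab}. Hence $|\hat Y-\tilde Y|_\infty\to0$ in
probability. Put
\[
R=\tilde R=\int_{t_0}^\cdot F(X,Y,\hat Y)\,dz,\qquad
F(x,y,y')=\int_0^1\partial_rh\big(x,y'+\lambda(y-y')\big)\,d\lambda .
\]
Then
\[
d(Y-\hat Y)=\big(c(t,X,Y)-c(t,\tilde X,\tilde Y)\big)dt-(Y-\hat Y)\,dR+(Z-\tilde Z)\,dW,
\]
which gives (i). We have $F\in\Lip^{\gamma-1}$, and by Lemma~\ref{apriori} the
system $(X,Y,\hat Y)$ satisfies the hypotheses of Proposition~\ref{bounds}(c).
This bounds the exponential moments of $|R|_\infty$. The same proposition bounds
the moments of
$\hat Y-\tilde Y=\int h(\tilde X,\tilde Y)\,d\tilde z-\int h(X,\hat Y)\,dz$.
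So (ii) and (iii) hold.

\textbf{Conclusion.} In both cases, (i), Assumption~\ref{aL} and \eqref{tanaka} give
\[
\E|Y_{t_0}-\tilde Y_{t_0}|\le e^{C_0T}\,\E\Big[e^{R_T}|u_0(X_T)-\hat Y_T|
+\int_{t_0}^T\big|e^Rc(t,X,\hat Y)-e^{\tilde R}c(t,\tilde X,\tilde Y)\big|\,dt\Big].
\]
Recall that $\tilde Y_T=u_0(\tilde X_T)$ and that $u_0,c$ are uniformly
continuous. By (ii), the expression in brackets tends to zero in probability. By
(iii) it is uniformly integrable.

Thus $z\mapsto u$ is uniformly continuous from $\rho_{p\var}$-bounded sets of
$C^1$ paths into the Banach space $\BUC([0,T]\times\R^n)$. Geometric $p$-rough
paths are by definition the closure of these paths. So the map has a unique
continuous extension $\z\mapsto u^\z$, which is uniformly continuous on bounded
sets.

Finally take $\tilde z=z$, and let $\tilde Y$ have terminal value
$\hat u_0(X_T)$. In the constructions above we then have $\tilde X=X$,
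$\tilde R=R$ and $\hat Y=\tilde Y$. Therefore \eqref{tanaka} applies with
$\ell=0$, and
\[
|Y_{t_0}-\tilde Y_{t_0}|\le e^{C_0T}\,\E_{t_0}[e^{R_T}]\,|u_0-\hat u_0|_\infty .
\]
If $h$ does not depend on $u$, then $R=0$. This proves \eqref{contr} for $C^1$
drivers, and the general case follows by taking limits. Joint continuity in
$(\z,u_0)$ is an immediate consequence. \qed

\section{Optimality}\label{s:sharp}

\subsection{Proof of Theorem \ref{sharp}(a)}
Fast loops with vanishing signature are a familiar source of counterexamples;
compare \cite{Da}. To reach the endpoint $\gamma=p$ we use them on many scales.

Let $z=(x,y)$ be a loop based at $0$. The solution is
$u(t,\xi)=\int_0^tg(\xi-x_t+x_r)\,dy_r$, so that $u(T,0)=\int g(x)\,dy$. This
integral and the $p$-variation norm are invariant under reparametrization. We
may therefore use piecewise linear loops on $[0,1]$ and reparametrize them
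smoothly afterwards.

Write $\theta=p-1=j+\vartheta$ with $j\in\mathbb N_0$ and $0<\vartheta\le1$, and
put $m=[p]+1$. Let $\ell_0$ be the unit step in direction $y$ and $e$ the unit
step in direction $x$. Define the concatenations
$\ell_{i+1}=e\,\ell_i\,e^{-1}\ell_i^{-1}$. The loop $\ell=\ell_m$ is an iterated
commutator, so its step-$[p]$ signature is trivial. Let $\lambda$ be its length.
By induction, if $\ell$ is dilated by $r$ and started at abscissa $\xi$, the
integral of $g(x)\,dy$ along it equals $r\,\Delta_r^mg(\xi)$. Here $\Delta_r$ is
the forward difference with step $r$.

Let $\mathcal Z$ be the set of piecewise linear loops at $0$ with
$\sup_{s<t}\|\z_{s,t}\|/|t-s|^{1/p}<6\lambda$. Let $\mathcal G$ be the set of
$g\in C^j(\R)$ such that $g(0)=\dots=g^{(j)}(0)=0$, $g^{(j)}$ is Lipschitz, and
$[g^{(j)}]_\vartheta<1$. We claim that
\begin{equation}\label{unbounded}
\sup_{z\in\mathcal Z,\ g\in\mathcal G}\int g(x)\,dy=\infty .
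\end{equation}
Fix $\psi\in C_c^\infty(0,m)$ with $\kappa:=\Delta_1^m\psi(0)>0$ and
$2|\psi^{(j)}|_\infty+|\psi^{(j+1)}|_\infty\le1/2$. It is enough to show that
any pair $(z,g)$ can be replaced by a pair $(z^*,g^*)$ whose integral is larger
by at least $\kappa/2$.

\textbf{The new path.} For integers $N,k$ put $r=(Nk)^{-1/p}$. On the first half
of $[i/N,(i+1)/N]$, let $z^*$ run $k$ times through $r\ell$ at constant speed,
starting from $z_{i/N}$. This speed is $2\lambda r^{1-p}$. On the second half,
let $z^*$ run through $z|_{[i/N,(i+1)/N]}$ at double speed.

Complete copies of $r\ell$ do not contribute to the signature, and any time
interval contains at most two incomplete copies. Hence
\[
\|\z^*_{s,t}\|\le2\lambda\min\{r,\,2|t-s|^{1/p}\}+\|\z_{s',t'}\|,
\qquad t'-s'\le\min\{2(t-s),\ t-s+1/N\},
\]
for suitable $s'\le t'$. Since $z$ is Lipschitz and $p>1$, the right side is at
most $5\lambda|t-s|^{1/p}$ for $t-s\le\delta$, where $\delta>0$ depends only on
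$z$. For $t-s\ge\delta$, the strict bound satisfied by $z$ persists when $N$ is
large, whatever the value of $k$. Fix such an $N$. Then $z^*\in\mathcal Z$ for
all $k$.

\textbf{The new function.} Let $E=\{x_{i/N}:0\le i<N\}$, a finite set containing
$0$. For large $k$ the intervals $[\xi,\xi+mr]$, $\xi\in E$, are disjoint. Let
$\pi$ be the Lipschitz function with $\pi(0)=0$ whose derivative is $0$ on these
intervals and $1$ elsewhere. Define $g^*$ by requiring that its derivatives of
order less than $j$ vanish at $0$ and that
\[
(g^*)^{(j)}=g^{(j)}\circ\pi+r^\vartheta\sum_{\xi\in E}\psi^{(j)}\big((\cdot-\xi)/r\big).
\]
If $\vartheta=1$, the derivatives of the two terms live on disjoint sets, so
$g^*\in\mathcal G$.

If $\vartheta<1$, the second term has $\vartheta$-H\"older seminorm at most
$1/2$ and oscillation at most $r^\vartheta$. The first is Lipschitz, with a
constant independent of $k$. So the H\"older quotient of the sum is at most
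$3/4$ at distances below some $\delta'>0$ independent of $k$. At larger
distances it is at most $[g^{(j)}]_\vartheta+(r/\delta')^\vartheta$. Again
$g^*\in\mathcal G$ for large $k$.

On $[\xi,\xi+mr]$, the function $g^*$ is $r^\theta\psi((\cdot-\xi)/r)$ plus a
polynomial of degree at most $j<m$. Thus $\Delta^m_rg^*(\xi)=\kappa r^\theta$, and
\[
\int g^*(x^*)\,dy^*=\int g^*(x)\,dy+Nk\,r^{1+\theta}\kappa=\int g^*(x)\,dy+\kappa .
\]
As $k\to\infty$, $g^*\to g$ locally uniformly. This proves \eqref{unbounded}.

Choose pairs $(z_k,g_k)$ with integral at least $k^2$. The paths stay in
$|x|\le6\lambda$, so after a fixed smooth cutoff the $g_k$ are bounded in
$\Lip^\theta$. Put $\epsilon_k=k^{-1/p}$ and $z^k=\epsilon_kz_k$. Then $z^k\to0$
in $p$-variation rough path metric. The functions
$\epsilon_k^\theta g_k(\cdot/\epsilon_k)$ are still bounded in $\Lip^\theta$,
and their integrals along $z^k$ are at least $\epsilon_k^pk^2=k$. By the
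Banach--Steinhaus theorem, a single $g\in\Lip^\theta$ has unbounded integrals
along the $z^k$. \qed

\subsection{Proof of Theorem \ref{sharp}(b)}
By parabolic scaling we may take $T=2\pi$. We work with $2\pi$-periodic
functions of $x$. Put $\theta=2-2/p\in(0,1)$ and
\[
g(x)=\sum_{k\ge1}2^{-k\theta}\cos(2^kx),\qquad
\zeta^N_t=\sum_{l=1}^N4^{-l/p}\sin(4^lt).
\]
These are Weierstrass sums, so $g\in\Lip^\theta$ and
$\sup_N[\zeta^N]_{1/p}<\infty$. We show that the solution driven by $\zeta^N$
satisfies, for large $N$,
\begin{equation}\label{sqrt}
\int_0^{2\pi}u(T,x)\,dx\ge C^{-1}\sqrt N .
\end{equation}
The equation is positively homogeneous in $(u,z)$. Hence
$z^N=N^{-1/4}\zeta^N$ will prove the theorem.

Let $\mathcal K=\partial_x^2(\partial_t-\partial_x^2)^{-1}$, with zero initial
data. By parabolic maximal regularity and Schauder theory, $\mathcal K$ is
bounded on $L^2$, on $L^4$ and on the parabolic H\"older space
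$C^{\theta/2,\theta}$ of $[0,T]\times\R/2\pi\mathbb Z$. Fix $\eta\in(0,1/2]$
such that $\eta\mathcal K$ has norm at most $1/2$ on all three spaces. Put
$v=\mathcal K(g\dot\zeta^N)$. Picard iteration for
\[
w=v+\eta\,\mathcal K|w|
\]
converges in $L^4$ and stays bounded in $C^{\theta/2,\theta}$. Therefore
$u=(\partial_t-\partial_x^2)^{-1}(g\dot\zeta^N+\eta|w|)$ is a classical solution
with $u_{xx}=w$, and it is the viscosity solution. Moreover
\begin{equation}\label{wv}
\|w\|_{L^4}\le2\|v\|_{L^4},\qquad\|v\|_{L^2}\le2\|w\|_{L^2}.
\end{equation}

Solving the heat equation mode by mode gives $v=\sum_kv_k(t)\cos(2^kx)$, where,
with $\lambda_k=4^k$,
\[
v_k(t)=-\sum_{l=1}^N\lambda_k^{1/p}\lambda_l^{1-1/p}\,
\frac{\lambda_k\cos\lambda_lt+\lambda_l\sin\lambda_lt-\lambda_ke^{-\lambda_kt}}
{\lambda_k^2+\lambda_l^2}.
\]
The $l$-th term is at most $C4^{-(1-1/p)|k-l|}$ in absolute value, so
$\sum_kv_k(t)^2\le CN$. Zygmund's inequality for lacunary series gives
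$\|v\|_{L^4}\le C\sqrt N$.

For $k\le N$, the oscillating part of the term $l=k$ is
$-\frac12(\cos\lambda_kt+\sin\lambda_kt)$. It is orthogonal in $L^2(0,2\pi)$ to
the other oscillating terms, and the exponential terms together have norm
$O(2^{-k})$. Hence $\|v\|_{L^2}\ge C^{-1}\sqrt N$ for large $N$.

By \eqref{wv} and the inequality
$\|w\|_{L^2}\le\|w\|_{L^1}^{1/3}\|w\|_{L^4}^{2/3}$, we get
$\|w\|_{L^1}\ge C^{-1}\sqrt N$. Finally, $g$ and $u_{xx}$ have zero spatial
mean. Integrating the equation gives
$\int_0^{2\pi}u(T,x)\,dx=\eta\|w\|_{L^1}$, which proves \eqref{sqrt}. \qed

\begin{remark}
Both examples have affine noise, so Theorems~\ref{main} and \ref{sharp} settle
the admissible range of $\gamma$ for that class. The obstruction in them comes
from $g$. In (a) it can be moved to $\nu$ by taking
$du=-u_x\,dz^1+u\,g(x)\,dz^2$ with $u_0=1$, which exponentiates the solution.
We make no optimality claim for nonlinear $h\in\Lip^\gamma$. In particular, we
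do not know whether stability holds for semilinear $L$ and nonlinear $h$ when
$p<\gamma\le3-2/p$.
\end{remark}

\section{Applications to stochastic partial differential equations}\label{s:app}

Theorem~\ref{main} can be applied to each realization of a random geometric
rough path. Where the hypotheses of \cite{FO} hold, the result is the solution
constructed there, since both are limits of the same approximations.

\textbf{(Semimartingale noise)} Any $p>2$ is admissible. So every $\gamma>2$
suffices, for Isaacs operators and for both types of noise, whereas \cite{FO}
requires $\gamma>4$.

\textbf{(Fractional noise)} Fractional Brownian motion with Hurst index
$H\in(1/4,1)$ lifts to a geometric $p$-rough path for every $p>1/H$
\cite[Chapter 15]{FV}. For $H\le1/2$, and in particular in the level-three range
$H\in(1/4,1/3]$, it suffices that $\gamma>1/H$. For $H>1/2$ it suffices that
$\gamma>1/H$ in the semilinear affine case, and that $\gamma>3-2H$ in general.

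\textbf{(Limit theorems)} The solution map is continuous. Hence approximation
theorems, support theorems and large deviation principles for the driver in
rough path topology pass to the solution, in the supremum norm on
$[0,T]\times\R^n$.

\begin{thebibliography}{99}
\bibitem{BDFT} C. Bellingeri, A. Djurdjevac, P. Friz, N. Tapia, Transport and
continuity equations with (very) rough noise, \emph{Partial Differ. Equ. Appl.} 2 (2021).
\bibitem{BL} R. Buckdahn, J. Li, Stochastic differential games and viscosity
solutions of Hamilton--Jacobi--Bellman--Isaacs equations, \emph{SIAM J. Control
Optim.} 47 (2008); arXiv:math/0702131, Proposition 4.1 and Theorems 5.1, 6.1.
\bibitem{BCLL} F. Bugini, M. Coghi, K. L\^e, C. Ling, Young parabolic PDEs and
the martingale problem for Young SDEs, arXiv:2610.26291.
\bibitem{BFS} F. Bugini, P. Friz, W. Stannat, Parameter dependent rough SDEs
with applications to rough PDEs, arXiv:2409.11330.
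\bibitem{CFO} M. Caruana, P. Friz, H. Oberhauser, A (rough) pathwise approach to
a class of non-linear stochastic partial differential equations, \emph{Ann.
Inst. H. Poincar\'e Anal. Non Lin\'eaire} 28 (2011).
\bibitem{CIL} M. Crandall, H. Ishii, P.-L. Lions, User's guide to viscosity
solutions of second order partial differential equations, \emph{Bull. Amer.
Math. Soc.} 27 (1992).
\bibitem{Da} A. M. Davie, Differential equations driven by rough paths: an
approach via discrete approximation, \emph{Appl. Math. Res. Express} (2008).
\bibitem{DR} A. Debussche, M. Romito, Existence of densities for the 3D
Navier--Stokes equations driven by Gaussian noise, \emph{Probab. Theory Related
Fields} 158 (2014).
\bibitem{DF} J. Diehl, P. Friz, Backward stochastic differential equations with
rough drivers, \emph{Ann. Probab.} 40 (2012).
\bibitem{DFS} J. Diehl, P. Friz, W. Stannat, Stochastic partial differential
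equations: a rough paths view on weak solutions via Feynman--Kac, \emph{Ann.
Fac. Sci. Toulouse Math.} 26 (2017).
\bibitem{DOR} J. Diehl, H. Oberhauser, S. Riedel, A L\'evy area between Brownian
motion and rough paths with applications to robust nonlinear filtering and rough
partial differential equations, \emph{Stochastic Process. Appl.} 125 (2015).
\bibitem{DZ} J. Diehl, J. Zhang, Backward stochastic differential equations with
Young drift, \emph{Probab. Uncertain. Quant. Risk} 2 (2017).
\bibitem{FP} N. Fournier, J. Printems, Absolute continuity for some
one-dimensional processes, \emph{Bernoulli} 16 (2010).
\bibitem{FHL} P. Friz, A. Hocquet, K. L\^e, Rough stochastic differential
equations, arXiv:2106.10340.
\bibitem{FLZ} P. Friz, K. L\^e, H. Zhang, Controlled rough SDEs, pathwise
stochastic control and dynamic programming principles, arXiv:2412.05698.
\bibitem{FO} P. Friz, H. Oberhauser, Rough path stability of (semi-)linear
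SPDEs, \emph{Probab. Theory Related Fields} 158 (2014).
\bibitem{FSZZ} P. Friz, J. Song, H. Zhang, K. Zhang, Rough backward stochastic
differential equations, arXiv:2609.06606.
\bibitem{FV} P. Friz, N. Victoir, \emph{Multidimensional Stochastic Processes as
Rough Paths}, Cambridge University Press, 2010.
\bibitem{Le} K. L\^e, A stochastic sewing lemma and applications,
\emph{Electron. J. Probab.} 25 (2020).
\bibitem{Le2} K. L\^e, Quantitative John--Nirenberg inequality for stochastic
processes of bounded mean oscillation, preprint (2022).
\bibitem{Ly} T. Lyons, Differential equations driven by rough signals,
\emph{Rev. Mat. Iberoamericana} 14 (1998).
\bibitem{NV} T. Nilssen, J. P. Vean, Higher order unbounded rough drivers,
arXiv:2609.05353.
\end{thebibliography}
\end{document}
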